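# Momentum and rapidity distributions in the defocusing non-linear Schrödinger equation: exact distance and convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezzaz, Dubois and Bouchoule related the monodromy matrix of the defocusing non-linear Schrödinger equation to the momentum distribution reached after an infinite expansion, either in a box or on the line. We replace this asymptotic relation by proven estimates that hold at finite time and finite size. In a natural metric, the distance between the momentum and rapidity distributions is exactly the interaction energy. For every square-integrable field, with any number of components, we bound the error of both expansion protocols explicitly and uniformly in the thermodynamic limit. On the line, the bound for the momentum distribution is optimal up to a constant. For a one-component field in a box, we prove that the time-averaged pair correlation lies between 1 and 2, and we obtain the exact leading error of the box protocol.

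## 1 Introduction

The rapidity distribution $\Pi(p)$ labels the relaxed states of the one-dimensional Bose gas. It is measured by letting the gas expand and recording its momentum distribution or its density profile. In the classical field limit the gas obeys the non-linear Schrödinger equation (NLSE), whose conserved quantities are encoded in the trace $\tau_\lambda$ of a monodromy matrix.

Bezzaz, Dubois and Bouchoule [1] expressed $\tau_\lambda$ in terms of the asymptotic momentum distribution, recovering a relation obtained earlier from the Bethe Ansatz [2,3]. They used two thought experiments: relaxation in a very large box, treated by a Markov approximation, and free expansion, treated by a Landau–Zener argument. Neither calculation controls its error.

For free expansion, the asymptotics go back to Zakharov and Manakov [4]. Deift and Zhou [5] proved them for fields of finite energy and variance, with constants that depend on the scattering data. Recently Chen [6] proved that the rescaled spatial density converges to $\Pi$ in $L^1$ for every square-integrable field. His theorem gives no rate. Using the $L^6$ bound of Ifrim and Tataru [7] along a sequence of times, he also showed that a limiting Fourier profile, if it exists, has squared modulus $\Pi$. We know of no rigorous treatment of the box protocol.

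These results do not say how large or how long the expansion of a macroscopic cloud must be. In this paper we answer that question for both protocols, with explicit constants and with no assumption of smallness or smoothness.

## 2 Main results

With $\hbar=m=1$ and $g>0$, the NLSE reads
$$
i\partial_t\psi=-\tfrac12\partial_x^2\psi+g|\psi|^2\psi . \tag{1}
$$
The position runs over $X$, which is a ring of length $L$ or the line ($L=\infty$). We allow $\psi\in\mathbb C^M$, the case of [1] being $M=1$. Set
$$
N=\int|\psi|^2,\qquad E_{\rm int}=\frac g2\int|\psi|^4,\qquad E=\frac12\int|\partial_x\psi|^2+E_{\rm int}.
$$
Unless stated otherwise, we assume only $0<N<\infty$.

For a measure $\nu$ we write $\hat\nu(y)=\int e^{-ipy}\nu(dp)$. The momentum distribution $n_t$ is the positive measure with
$$
\hat n_t(y)=\int_X\psi^\dagger(x,t)\psi(x-y,t)\,dx .
$$
Knowing $\hat n_t$ for $|y|\le Y$ amounts to knowing $n_t$ with momentum resolution $1/Y$.

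The scattering problem is
$$
\partial_x\Phi=V_z\Phi,\qquad V_z=\begin{pmatrix}-iz/2&\sqrt g\,\psi^\dagger\\ \sqrt g\,\psi& iz/2\end{pmatrix},\qquad \Phi=(\Phi_0,\Phi_1)\in\mathbb C\times\mathbb C^M . \tag{2}
$$
On the ring, let $\mathsf T_z$ be its monodromy matrix and $\tau_z=\operatorname{Tr}\mathsf T_z$. On the line, for integrable $\psi$, take the Jost solution $\Phi\sim e^{-izx/2}(1,0)$ at $-\infty$ and let $a(z)=\lim_{x\to+\infty}e^{izx/2}\Phi_0$. We define
$$
\pi g\,\Pi(p)=\begin{cases}\log(\text{spectral radius of }\mathsf T_p)&\text{on the ring,}\\ \log|a(p)|&\text{on the line.}\end{cases} \tag{3}
$$
This distribution is conserved and has mass $N$. On the line it extends by continuity to all square-integrable fields.

For $M=1$, analyticity alone gives two classical dispersion relations [8,9]. On the ring, for $\operatorname{Im}z>0$,
$$
\tau_z=2\cos\Big(\frac{zL}2+g\int\frac{\Pi(p)\,dp}{p-z}\Big).
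$$
For a field supported inside the box, whose distribution on the line is $\Pi_\infty$,
$$
\tau_\lambda=2e^{\pi g\Pi_\infty(\lambda)}\cos\Big(\frac{\lambda L}2+g\;{\rm p.v.}\!\int\frac{\Pi_\infty(p)\,dp}{p-\lambda}\Big). \tag{4}
$$
The main result of [1] is Eq. (4) with $\Pi_\infty$ replaced by the momentum distribution after expansion. Our results quantify this replacement. We use the Fourier metric of [10],
$$
{\rm dist}(\nu,\nu')=\sup_{y\ne0}\frac{|\hat\nu(y)-\hat\nu'(y)|}{y^2}.
$$

**Result 1 (exact distance).** *For every $\psi\in L^2\cap L^4$, on the ring or on the line,*
$$
{\rm dist}(n,\Pi)=E_{\rm int}. \tag{5}
$$

**Result 2 (finite time and finite size).** *For every square-integrable field, all $L\le\infty$, all $T>0$ and all $y$,*
$$
\frac1T\int_0^T\Big|\frac{\hat n_t(y)-\hat\Pi(y)}N\Big|^2dt\;\le\;5\,gN y^2\Big(\frac{|y|}T+\frac1L\Big). \tag{6}
$$
*On the line, $n_t\to\Pi$ weakly as $t\to\pm\infty$, and*
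$$
\int_{-\infty}^{\infty}|\hat n_t(y)-\hat\Pi(y)|^2\,dt\le 3\,gN^3|y|^3 . \tag{7}
$$
*For large $gN|y|$, Eq. (7) is optimal up to the numerical constant.*

In terms of the cumulative distribution functions $F_t$ and $F_\Pi$ of $n_t/N$ and $\Pi/N$, Eq. (6) implies
$$
\frac1T\int_0^T\!dt\int dp\,|F_t(p)-F_\Pi(p)|^2\le3\Big[\Big(\frac{gN}T\Big)^{1/3}+\Big(\frac{gN}L\Big)^{1/2}\Big]. \tag{8}
$$
Only $N/T$ and $N/L$ appear, so these bounds survive the thermodynamic limit. They also cover fields of infinite energy, such as thermal or sharply truncated ones. By comparison, combining Eq. (5) with the $L^6$ bound of [7] would put $Cg^2N^4y^4$ on the right of Eq. (7), which is larger by the extensive factor $gN|y|$.

**Result 3 (relaxation in a box).** *Let $M=1$ and $L<\infty$. For every square-integrable field the infinite-time averages $\bar n$ and $\overline{E_{\rm int}}$ exist, ${\rm dist}(\bar n,\Pi)=\overline{E_{\rm int}}$, and*
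$$
\max\Big(\frac{gN^2}{2L},\ \frac{gN^2}L-\frac{4\pi^2g^2}{3L^2}\int\Pi^3\Big)\le\overline{E_{\rm int}}\le\frac{gN^2}L . \tag{9}
$$
*If a fixed compactly supported field is released in a ring of length $L\to\infty$, then*
$$
{\rm dist}(\bar n,\Pi_\infty)=\frac{gN^2}L+O(L^{-2}). \tag{10}
$$

Thus the pair correlation $g_2=2L\overline{E_{\rm int}}/(gN^2)$ of every solution lies in $[1,2]$. Plane waves give $g_2=1$, and Eq. (10) shows that the value 2 cannot be lowered.

**Result 4 (far field).** *On the line, let $\nu_t(v)=t|\psi(vt,t)|^2$. For every square-integrable field, every $t>0$ and all $y$,*
$$
|\hat\nu_t(y)-\hat\Pi(y)|\le2\int\min\Big(2,\frac{|xy|}t\Big)|\psi(x,0)|^2dx+\frac{4Ny^2}t+3N\sqrt{\frac{gN|y|^3}t}. \tag{11}
$$

This gives a rate, in the weak topology, for the convergence proved in [6], and it holds for any $M$.

## 3 Sketch of the derivation

We work at complex spectral parameter $z=\lambda+i\eta$, where $\eta>0$ plays the role of the momentum resolution. The ratio $f=\Phi_1/\Phi_0$ obeys a Riccati equation, which yields the Stieltjes transform of $\Pi$. If its single non-linear term is dropped, it yields the Stieltjes transform of $n$ instead (section 4).

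For Result 1, we estimate this term at fixed time, using causality and the non-linear Plancherel identity (section 5). For Result 2, we build an interaction Morawetz functional from two exactly conserved densities (section 6). Its time derivative is a sum of squares that controls precisely the dropped term. Result 3 follows from a variational identity on the spectral gaps (section 7), and Result 4 from transporting one of the conserved densities along rays (section 8).

From now on we use $u=\sqrt g\,\psi$. This sets $g=1$ and multiplies $N$, $n$, $\Pi$ and the energies by $g$. We write $\Delta=\hat n-\hat\Pi$ and take $y>0$, since $\Delta(-y)=\Delta(y)^*$.

A field is called *regular* if it is smooth on the ring, or of Schwartz class on the line. The flow is globally defined on $L^2$ and preserves regular fields. It is continuous from $L^2$ into $C([0,T];L^2)$, and on the ring also into $L^4([0,T]\times X)$ [11,12]. The proofs of these facts do not depend on $M$.

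## 4 The inverse scattering constants of motion

### The Riccati equation

For a solution of Eq. (2), the quantity $q=|\Phi_0|^2-|\Phi_1|^2$ obeys $q_x=\eta|\Phi|^2$. On the line we take $u\in L^1\cap L^2$ and select the Jost solution, for which $q>0$.

On the ring, an eigenvector of $\mathsf T_z$ with eigenvalue $\mu$ gives a solution with $(|\mu|^2-1)q>0$. Hence no eigenvalue lies on the unit circle. Scaling $u$ to zero then shows that exactly one eigenvalue $\mu(z)$, which is simple, lies outside it. We select the corresponding solution, for which again $q>0$.

In both cases $f=\Phi_1/\Phi_0$ is analytic in $z$ and $|f|<1$. Define
$$
w=u^\dagger f=\alpha+i\beta,\qquad r=\frac{\eta|f|^2}{1-|f|^2},\qquad s=-\log(1-|f|^2)\le\frac r\eta .
$$
Eq. (2) gives $\partial_x\log\Phi_0=-iz/2+w$ and
$$
f_x=u+izf-wf,\qquad s_x=2(\alpha-r),\qquad r_x=2(\eta+r)(\alpha-r). \tag{12}
$$
Thus $f=R_z(u-wf)$, where $R_zv(x)=\int_0^\infty e^{izy}v(x-y)\,dy$. On the line, $f$ vanishes at $\pm\infty$, and it is of Schwartz class if $u$ is.

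Let $G(z)=\int_Xw\,dx$, so that $\mu=e^{-izL/2+G}$ and $a=e^G$. By Eq. (12),
$$
\eta\|f\|_2^2\le\int r=\operatorname{Re}G\le\sqrt N\|f\|_2,\qquad\text{hence}\qquad\|w\|_1\le N/\eta. \tag{13}
$$
The linear counterpart of $G$ is $G_0=\int u^\dagger R_zu=-i\int n(dp)/(p-z)$, and
$$
G_0-G=\int_Xu^\dagger R_z(wf)\,dx . \tag{14}
$$
The kernel of $R_z$ has norm at most $\epsilon(\eta)$ in $L^2(X)$, with $\epsilon(\eta)\to0$ as $\eta\to\infty$. So $|G_0-G|\le\epsilon(\eta)N^{3/2}/\eta$, and $\eta G(i\eta)\to N$.

The harmonic function $\operatorname{Re}G\ge0$ extends continuously to the real axis, where it equals $\pi\Pi$. The Herglotz representation therefore gives
$$
G(z)=-i\int\frac{\Pi(p)\,dp}{p-z}=\int_0^\infty e^{izy}\hat\Pi(y)\,dy,\qquad\int\operatorname{Re}G\,d\lambda=\pi\int\Pi=\pi N. \tag{15}
$$
For $M=1$ one has $\tau=\mu+1/\mu$, and $\tau_\lambda=2\operatorname{Re}(e^{-i\lambda L/2}a)$ if the field is supported in the box. The dispersion relations of section 2 follow.

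### Continuity

For two fields, $|wf-\tilde w\tilde f|\le|u-\tilde u|+2|\tilde u||f-\tilde f|$. Therefore
$$
\|f-\tilde f\|_2\le\frac2\eta\|u-\tilde u\|_2+2\epsilon(\eta)\|\tilde u\|_2\|f-\tilde f\|_2 .
$$
If $u_k$ converges in $L^2$, then $G_k(z)$ converges for all large $\eta$, and $\eta G_k(i\eta)-N_k\to0$ as $\eta\to\infty$, uniformly in $k$. So $\Pi_k$ converges weakly with no loss of mass.

This defines $\Pi$ on all of $L^2$ and makes $\hat\Pi(y)$ continuous there. It is thus enough to prove Eqs. (6), (7) and (11) for regular fields.

### Two local conservation laws

For a regular solution, Eq. (1) is the compatibility condition of Eq. (2) with $\Phi_t=W\Phi$, where
$$
W=\begin{pmatrix}\frac{iz^2}4+\frac i2|u|^2&-\frac i2u_x^\dagger-\frac z2u^\dagger\\[2pt] \frac i2u_x-\frac z2u&-\frac{iz^2}4-\frac i2uu^\dagger\end{pmatrix}.
$$
The selected solution obeys this equation after multiplication by a function of $t$. Eliminating $u_x^\dagger f=w_x-|u|^2-izw+w^2$, we find
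$$
\partial_t\log\Phi_0=\frac{iz^2}4+K,\qquad K=i|u|^2-zw-\frac i2(w_x+w^2). \tag{16}
$$
Hence $w_t=K_x$, so $G$ and $\Pi$ are conserved. In the same way,
$$
\tfrac12\partial_x\log q=\tfrac\eta2+r,\qquad \tfrac12\partial_t\log q=(\eta+r)\beta-\lambda\big(\tfrac\eta2+r\big).
$$
We obtain $r_t=A_x$ and $\beta_t=B_x$, with
$$
A=(\eta+r)\beta-\lambda r,\qquad B=|u|^2-\lambda\beta-\eta\alpha-\tfrac12\alpha_x-\tfrac12(\alpha^2-\beta^2). \tag{17}
$$

## 5 Calculation at fixed time

We use the inverse Laplace transform of $f$, an analogue of Simon's $A$-function [13]. First take $u\in C_c^\infty(\mathbb R)$.

The function $a_{(x)}(z)=e^{izx/2}\Phi_0(x)$ is the coefficient $a$ of the field cut off to the right of $x$. Hence $|a_{(x)}|\ge1$ for $\eta\ge0$. The triangular representation of the Jost solution [8] and Wiener's lemma then give
$$
f(x,z)=\int_0^\infty e^{izy}\phi(x,y)\,dy,
$$
with $\phi$ continuous and integrable in $y$.

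For real $z$ we have $q=1$, so $|f|^2=1-|a_{(x)}|^{-2}\le2\log|a_{(x)}|$. Plancherel's theorem and Eq. (15) yield
$$
\int_0^\infty|\phi(x,y)|^2dy\le\int_{-\infty}^x|u|^2 .
$$
The equation $f=R_z(u-wf)$ becomes
$$
\phi(x,y)=u(x-y)-\int_0^y\!db\int_0^b\!dc\;[u^\dagger(\xi)\phi(\xi,c)]\,\phi(\xi,b-c),\qquad\xi=x-y+b. \tag{18}
$$

This Volterra equation closes on the set of $(x,y)$ for which $[x-y,x]$ lies in a given interval. By Gronwall's lemma its continuous solution there is unique. So $\phi(x,y)$ depends only on $u$ restricted to $[x-y,x]$. We may therefore modify $u$ so that its mass outside this interval is arbitrarily small, which gives
$$
\int_0^y|\phi(x,c)|^2dc\le\mathcal N(x,y):=\int_{x-y}^x|u|^2 . \tag{19}
$$

For a smooth periodic field, apply this to smooth cut-offs on growing intervals. By locality their kernels stabilize to a periodic $\phi$ obeying Eqs. (18) and (19). By Eq. (19) their Laplace transforms converge to a periodic solution of the Riccati equation with $|f|\le1$. This solution comes from an eigenvector of $\mathsf T_z$ with $q\ge0$, so it is the selected one.

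In both geometries, Eq. (15) now gives $\hat\Pi(y)=\int_Xu^\dagger(x)\phi(x,y)\,dx$. By Eq. (18),
$$
\Delta(y)=\int_0^y\!db\int_0^b\!dc\int_X\!dx\;[u^\dagger(\xi)\phi(\xi,c)]\,[u^\dagger(x)\phi(\xi,b-c)]. \tag{20}
$$
We apply the Cauchy–Schwarz inequality in $c$, then Eq. (19), then Hölder's inequality in $x$:
$$
|\Delta(y)|\le\int_0^y\!db\int_X|u(x)||u(\xi)|\,\mathcal N(\xi,b)\,dx\le\frac{y^2}2\|u\|_4^4=y^2E_{\rm int}. \tag{21}
$$

It remains to show that this bound is attained as $y\to0$. For $c\le b$, Eqs. (18) and (19) give $|\phi(\xi,c)-u(\xi-c)|\le\sqrt b\,\mathcal N(\xi,b)^{3/2}$. If $b\le y\le L$, this difference has norm at most $yN\mathcal N(\xi,b)^{1/2}$ in $L^2(0,b)$. Let $Q_y$ be the right side of Eq. (20) with each $\phi(\xi,\cdot)$ replaced by $u(\xi-\cdot)$. The steps leading to Eq. (21) give
$$
|\Delta(y)-Q_y|\le2Ny^3E_{\rm int}. \tag{22}
$$
Eqs. (21) and (22) extend to $L^2\cap L^4$ by density. Translations are continuous in $L^4$, so $Q_y/y^2\to E_{\rm int}$ as $y\to0$. This proves Result 1.

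Locality also relates the two geometries. If $u$ is supported in an interval of length $L_0<L$, its distributions on the ring and on the line satisfy
$$
\hat\Pi(y)=\hat\Pi_\infty(y)\qquad\text{for }|y|\le L-L_0. \tag{23}
$$
Indeed, for $x$ in the support and $0\le y\le L-L_0$, the periodic and zero extensions of $u$ agree on $[x-y,x]$. In this range Eq. (6) therefore also holds with $\Pi_\infty$.

## 6 Calculation for an expansion of finite duration

### A monotonicity formula

Interaction Morawetz functionals usually pair the mass and momentum densities [14], or frequency-localized versions of them with perturbative corrections [7]. Here we pair the exact densities $r$ and $\beta$, in the spirit of the microscopic conservation laws of [15].

Let $\sigma(x)=\frac12\operatorname{sgn}x$ on the line. On the ring, let $\sigma(x)=\frac12-x/L$ for $0<x<L$, extended periodically. In both cases $\sigma'=\delta-1/L$. Write $G=G_1+iG_2$ and define
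$$
\mathcal M=\iint\sigma(x-x')\beta(x)r(x')\,dx\,dx' .
$$
By Eq. (13), $|\mathcal M|\le G_1N/(2\eta)$. The conservation laws give
$$
-\frac{d\mathcal M}{dt}=\int(rB-\beta A)-\frac ZL,\qquad Z=G_1\!\int\!B-G_2\!\int\!A . \tag{24}
$$

Since $r|u|^2=(\eta+r)|f|^2|u|^2\ge(\eta+r)|w|^2$, Eq. (17) implies
$$
rB-\beta A\ge\eta\alpha(\alpha-r)+\tfrac12r|w|^2-\tfrac12r\alpha_x .
$$
By Eq. (12), $-\frac12\int r\alpha_x=\int(\eta+r)\alpha(\alpha-r)$. Also, any smooth function of $r$ multiplied by $\alpha-r$ is a total derivative, so $\int(2\eta+r)r(\alpha-r)=0$. We arrive at the key inequality
$$
\int(rB-\beta A)\ge\int(2\eta+r)(\alpha-r)^2+\frac12\int r|w|^2\ge\frac\eta2\|wf\|_2^2 . \tag{25}
$$

On the ring we must also bound $Z$. Using $\int\alpha=\int r=G_1$ and $\int\beta=G_2$,
$$
Z=G_1N-\eta|G|^2+\frac{G_1}2\big(\|\beta\|_2^2-\|\alpha\|_2^2\big)-G_2\int r\beta .
$$
From $\int r(\alpha-r)=0$ we get $\|r\|_2\le\|\alpha\|_2$. By the Cauchy–Schwarz inequality in $\mathbb R^2$, the last two terms of $Z$ then sum to at most $\frac12|G|\,\|w\|_2^2$. We maximize over $|G|$ and use $|w|^2\le|u||wf|$:
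$$
Z\le G_1N+\frac{\|w\|_2^4}{16\eta}\le G_1N+\frac N{16\eta}\|wf\|_2^2 .
$$

Now integrate Eq. (24) over $t$, and then over $\lambda$ using Eq. (15). If $N<8\eta^2L$, we obtain
$$
\Big(1-\frac N{8\eta^2L}\Big)\int_0^T\!dt\int d\lambda\,\|wf\|_2^2\le\frac{2\pi N^2}\eta\Big(\frac1\eta+\frac TL\Big). \tag{26}
$$
On the line, the middle expression of Eq. (25) gives in addition
$$
\int dt\int d\lambda\int dx\;r|w|^2\le\frac{2\pi N^2}\eta . \tag{27}
$$

### The momentum distribution

By Eq. (14), $|G_0-G|\le\|R_z^\dagger u\|_2\|wf\|_2$. Moreover
$$
\int\|R_z^\dagger u\|_2^2\,d\lambda=\iint \frac{n(dp)\,d\lambda}{|p-z|^2}=\frac{\pi N}\eta .
$$
Since $G_0-G=\int_0^\infty e^{izy}\Delta(y)\,dy$, Fourier inversion gives
$$
|\Delta(y)|^2\le\Big(\frac{e^{\eta y}}{2\pi}\int|G_0-G|\,d\lambda\Big)^2\le\frac{e^{2\eta y}N}{4\pi\eta}\int\|wf\|_2^2\,d\lambda .
$$
We insert Eq. (26) and choose $\eta=3/(2y)$. For $Ny^2\le L$,
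$$
\int_0^T|\Delta(y)|^2dt\le\frac{2e^3}9\,\frac{N^3y^2}{1-Ny^2/(18L)}\Big(\frac{2y}3+\frac TL\Big).
$$
This gives Eq. (6), because $4e^3/17<5$. For $Ny^2>L$, Eq. (6) follows from $|\Delta|\le2N$. On the line the bound does not depend on the time interval, and $4e^3/27<3$ gives Eq. (7).

Eq. (1) implies $|\partial_t\hat n_t(y)|\le2\|u\|_4^4$. On the line, the $L^8_tL^4_x$ norm of $u$ over a unit time interval is bounded in terms of $N$ [11]. So $\Delta(y)$ is uniformly continuous in time. Being square integrable in time, it tends to zero, and $n_t\to\Pi$ weakly by Lévy's theorem.

For Eq. (8), Plancherel's theorem gives
$$
\int|F_t-F_\Pi|^2dp=\frac1\pi\int_0^\infty\frac{|\Delta(y)|^2}{N^2y^2}\,dy .
$$
Put $p_1=(N/T)^{1/3}$ and $p_2=(N/L)^{1/2}$. Use Eq. (6) for $y<1/(p_1+p_2)$ and $|\Delta|\le2N$ beyond. The time average is then at most $(\frac{13}2p_1+9p_2)/\pi\le3(p_1+p_2)$.

### Optimality

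On the line, let $\Sigma(t)=\int x^2|u|^2$. The continuity equation gives $|\partial_t\sqrt\Sigma|\le\sqrt{2E}$. At least half of the mass lies in $|x|\le\sqrt{2\Sigma/N}$, so
$$
E_{\rm int}\ge \frac{N^{5/2}}{16\sqrt{2\Sigma}} .
$$

Take a one-component field $u(x,0)=\chi(x/\ell)$, with $\chi\in C_c^\infty$ fixed and $\ell\ge1$. Then $N$ and $E$ are of order $\ell$. For $|t|\le\ell$ we have $\Sigma(t)=O(\ell^3)$, hence $E_{\rm int}(t)\ge c\ell$.

The trace identities [8] give $\int p^2\Pi=2E$. They also express $\int p^4\Pi$ as the integral of a polynomial in $u$, $u^*$ and their derivatives, which is $O(\ell)$. The Taylor bounds on the cosine then yield
$$
\operatorname{Re}\Delta(y)\ge y^2E_{\rm int}(t)-\frac{y^4}{24}\int p^4\Pi\ge(cy^2-Cy^4)\,\ell .
$$
For a small fixed $y$, the left side of Eq. (7) is thus at least $c'N^3y^3$ for all $\ell\ge1$. Under the scaling symmetry of Eq. (1) only the product $Ny$ matters. This completes the proof of Result 2.

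## 7 Calculation for relaxation in a box

Here $M=1$ and $L<\infty$. The open gaps are the components of $\Gamma=\{\lambda\in\mathbb R:\tau_\lambda^2>4\}$. Their edges are simple zeros of $\tau^2-4$.

We use the theorem of Grébert and Kappeler [16]. There is a real-analytic symplectic diffeomorphism $u\mapsto(\zeta_k)$ from $L^2(X)$ onto $\ell^2(\mathbb Z)$, under which smooth solutions evolve as $\zeta_k(t)=e^{-i\omega_kt}\zeta_k(0)$. The coordinate $\zeta_k$ vanishes exactly when the $k$-th gap is closed. Finite-gap fields are dense, smooth and quasi-periodic in time.

### Reduction to finite-gap fields

By continuity of the flow, each $\zeta_k(t)$ rotates uniformly for every square-integrable solution. Every orbit is therefore almost periodic and relatively compact in $L^2$, and $\bar n$ exists.

The one-forms $\operatorname{Re}\int iu^*du$ and $\operatorname{Re}\sum i\zeta_k^*d\zeta_k$ have the same differential, once the $\zeta_k$ are suitably normalized. They differ by $dS$, for a smooth function $S$ on $L^2$. Evaluated on the velocity of a finite-gap solution, the first form equals $E+E_{\rm int}(t)$ and the second is constant. Hence
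$$
\int_0^TE_{\rm int}\,dt=T\,\mathcal C(u(0))+S(u(T))-S(u(0)) \tag{28}
$$
for some number $\mathcal C(u(0))$.

Taking $T=1$ shows that $\mathcal C$ extends continuously to $L^2$, and Eq. (28) then holds for all fields. Since $S$ is bounded on each orbit, $\overline{E_{\rm int}}=\mathcal C$ exists and is continuous on $L^2$.

The quantity $\int\Pi^3$ is continuous too. Indeed, along a convergent sequence of fields, $\Pi$ converges pointwise, its mass converges, and $0\le\pi\Pi\le\|u\|_1$. So it suffices to prove Eq. (9) for finite-gap fields.

The restrictions of an orbit to unit time intervals form a relatively compact set in $L^4([0,1]\times X)$, on which translations converge uniformly. Averaging Eqs. (21) and (22) over time therefore gives ${\rm dist}(\bar n,\Pi)=\overline{E_{\rm int}}$.

### The averaged current

Take a finite-gap solution and put $\rho=\Pi/L$ and $\rho_0=N/L$. Let $\kappa(z)$ be the average of $K$ over space and time. By Eqs. (15) and (16),
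$$
\kappa(z)=i\int\frac{p\rho(p)\,dp}{p-z}-\frac i{2L}\overline{\int w^2dx}. \tag{29}
$$
This function is analytic and bounded in the upper half-plane.

Near a real point where $\tau^2\ne4$, the eigenvalue $\mu$ remains simple. The translates $u(\cdot+x,t)$ have compact closure and share the same $\tau$. So $f$ extends analytically across such a point, with bounds uniform in $(x,t)$, and $\kappa$ extends as well. For real $z$, the quantity $q$ is constant, and $V_z$ and $W$ commute with the map $(\Phi_0,\Phi_1)\mapsto(\Phi_1^*,\Phi_0^*)$. There are two cases.

- If $\tau^2<4$, then $\mu$ is not real. The eigenline is not invariant under this map, so $|f|<1$, uniformly by compactness. Then $\log|\Phi_0|$ is bounded in time, and Eq. (16) gives $\operatorname{Re}\kappa=0$.
- If $\tau^2>4$, then $\mu$ is real and we can take $\Phi_1=\Phi_0^*$. Thus $f_t/f=-2i(\lambda^2/4+\operatorname{Im}K)$. We differentiate in $\lambda$ and average. Since $f_\lambda/f$ is bounded, $\partial_\lambda\operatorname{Im}\kappa=-\lambda/2$.

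So $\kappa+iz^2/4$ is imaginary on the bands and has a constant imaginary part $\gamma$ on each gap. By Schwarz reflection it is regular at the closed gaps. At an edge $\lambda_e$ of an open gap, $(\kappa+iz^2/4-i\gamma)^2$ is analytic by reflection, and has opposite signs on the two sides. Hence $\kappa+iz^2/4-i\gamma$ equals $\sqrt{z-\lambda_e}$ times an analytic function.

It follows that $j=-\frac1\pi\operatorname{Re}\kappa$ is supported in the closure of $\Gamma$, where $j/\rho$ is smooth. Since $\kappa$ is bounded and $\kappa(i\eta)\to0$, we have $\kappa=i\int j(p)\,dp/(p-z)$.

Let $\mathcal Hv(\lambda)=\frac1\pi{\rm p.v.}\!\int v(p)\,dp/(\lambda-p)$. The reality of $\mu$ on the gaps and the second case above give
$$
2\pi(\mathcal H\rho)'=1,\qquad2\pi(\mathcal Hj)'=\lambda\qquad\text{on }\Gamma. \tag{30}
$$
These are the quasi-momentum and quasi-energy relations of finite-gap theory. See [2], and also [17], where $g_2$ is computed in genus 0 and 1.

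Finally, $f=R_z(u-wf)$ gives $f(x,i\eta)=u/\eta+O(\eta^{-2})$, uniformly in $(x,t)$. Comparing the terms of order $\eta^{-2}$ in Eq. (29), we find
$$
\frac{\overline{E_{\rm int}}}L=\int p\,h(p)\,dp,\qquad h=p\rho-j. \tag{31}
$$

### A variational identity

Consider functions of the form $\theta\rho$, with $\theta$ real and smooth on the closure of $\Gamma$. Their derivatives belong to $L^{3/2}$, so the usual Fourier identity applies:
$$
\mathcal E(v,\tilde v):=\iint\frac{(v(p)-v(p'))(\tilde v(p)-\tilde v(p'))}{(p-p')^2}\,dp\,dp'=2\pi\int v\,(\mathcal H\tilde v)' .
$$
By Eq. (30), $\mathcal E(v,\rho)=\int v$ and $\mathcal E(v,j)=\int pv$. Expanding $\mathcal E(\theta\rho,\theta\rho)-\mathcal E(\theta^2\rho,\rho)$ gives a ground-state representation of the type used in [18]:
$$
\mathcal E(\theta\rho,\theta\rho)=\int\theta^2\rho+\iint\rho(p)\rho(p')\Big(\frac{\theta(p)-\theta(p')}{p-p'}\Big)^2dp\,dp' . \tag{32}
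$$
For $\theta=p$ the double integral equals $\rho_0^2$. Therefore
$$
\mathcal E(h,h)=\Big(\int p^2\rho+\rho_0^2\Big)-2\int p^2\rho+\int pj=\rho_0^2-\int ph .
$$
Together with Eq. (31), this is the exact formula
$$
\overline{E_{\rm int}}=\frac{N^2}L-L\,\mathcal E(h,h). \tag{33}
$$
The upper bound in Eq. (9) follows from $\mathcal E(h,h)\ge0$. The lower bound $N^2/(2L)$ is the Cauchy–Schwarz inequality.

For the other lower bound, note that $(\mathcal H(p\rho))'=\mathcal H\rho+\lambda(\mathcal H\rho)'$. With Eq. (30), this gives $(\mathcal Hh)'=\mathcal H\rho$ on $\Gamma$. Thus
$$
\mathcal E(h,h)^2=\Big(2\pi\int h\,\mathcal H\rho\Big)^2\le4\pi^2\int_\Gamma\frac{h^2}\rho\int\rho\,(\mathcal H\rho)^2 .
$$
By Eq. (32), $\int_\Gamma h^2/\rho\le\mathcal E(h,h)$. By analyticity $\int(\rho+i\mathcal H\rho)^3=0$, so $\int\rho(\mathcal H\rho)^2=\frac13\int\rho^3$. Hence $\mathcal E(h,h)\le\frac{4\pi^2}3\int\rho^3$, which completes the proof of Eq. (9).

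For a fixed field supported in an interval of length $L_0$, we have $|\tau_\lambda|\le2|a(\lambda)|$. This gives $\pi\Pi\le\operatorname{arccosh}e^{\pi\Pi_\infty}\le C\sqrt{\Pi_\infty}$, because $\Pi_\infty$ is bounded. Since $\Pi_\infty$ is also integrable, $\int\Pi^3$ is bounded uniformly in $L$, and $\overline{E_{\rm int}}=N^2/L+O(L^{-2})$. By Eq. (23), ${\rm dist}(\Pi,\Pi_\infty)\le2N/(L-L_0)^2$. Eq. (10) follows.

## 8 Calculation for the far-field regime

Take a regular solution on the line and fix $T,y>0$. Put $k=y/T$ and $\eta=1/(2y)$, and define
$$
\Xi=e^{-ikx-izk(T-t)},\qquad I(t)=\frac1\pi\iint r\,\Xi\,dx\,d\lambda,\qquad0\le t\le T.
$$
Then $|\Xi|\le\sqrt e$ and $\int_0^T|\Xi|^2dt=(e-1)T$.

We first identify the end values of $I$. Eq. (12) gives $\int_{-\infty}^xr=\log|a_{(x)}(z)|-s/2$. Integrate this over $\lambda$ using Eq. (15). The densities $\frac1\pi\int r\,d\lambda$ and $|u|^2$ both have mass $N$, and their primitives differ by $\frac1{2\pi}\int s\,d\lambda$. This difference has $L^1$ norm at most $N/(2\eta)=Ny$.

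At $t=T$ we test the two densities against $e^{-ikx}$ and obtain
$$
|I(T)-\hat\nu_T(y)|\le Ny^2/T .
$$
At $t=0$, Eq. (15) gives $\frac1\pi\int G_1e^{-izy}d\lambda=\hat\Pi(y)$. Testing against $\min(2,k|x|)\ge|e^{-ikx}-1|$, we obtain
$$
|I(0)-\hat\Pi(y)|\le\sqrt e\,\Big(\int\min(2,k|x|)\,|u(x,0)|^2dx+\frac{Ny^2}T\Big).
$$

Next we bound the variation of $I$. By Eqs. (12) and (17), $A+zr=r\beta+i\eta w^*-\frac{i\eta}2s_x$. Hence
$$
\frac d{dt}\int r\,\Xi\,dx=ik\int\Big(r\beta+\frac{k\eta}2s+i\eta w^*\Big)\Xi\,dx .
$$
Multiply by $(1+i\varepsilon\lambda)^{-1}$, with $\varepsilon>0$, and integrate over $\lambda$ and $t$.

The term in $w^*$ vanishes. Indeed, $f(x,\cdot)$ is bounded and analytic, and the bound $|f|^2\le2\log|a_{(x)}|$ of section 5 gives $\int|f|^2d\lambda\le2\pi N$ on the real axis. So $w^*$, as a function of $\lambda$, belongs to the Hardy space $H^2$ of the lower half-plane. The same is true of $\Xi/(1+i\varepsilon\lambda)$, and the product of two such functions has zero integral.

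In the other terms we let $\varepsilon\to0$. We use $\eta s\le r$, $\iint r\,dx\,d\lambda=\pi N$, the Cauchy–Schwarz inequality and Eq. (27):
$$
\begin{aligned}
|I(T)-I(0)|&\le\frac k\pi\sqrt{\pi N(e-1)T}\,\sqrt{\frac{2\pi N^2}\eta}+\frac{\sqrt e}2k^2NT\\
&=2\sqrt{e-1}\;N\sqrt{\frac{Ny^3}T}+\frac{\sqrt e}2\,\frac{Ny^2}T .
\end{aligned}
$$
Adding the three estimates gives Eq. (11), since $\sqrt e<2$, $1+\frac32\sqrt e<4$ and $2\sqrt{e-1}<3$.

## 9 Conclusion

The identification made in [1], between the momentum distribution after expansion and the scattering data, holds for every square-integrable field and can be quantified. At a given time its error is exactly the interaction energy. To measure $\Pi$ with resolution $\delta p$, in mean square over time, it is enough to take $T\gg gN/\delta p^3$ and $L\gg gN/\delta p^2$, whatever the initial state. After relaxation of a one-component field in a large box, the residual error is $gN^2/L$ to leading order.

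Our estimates concern distributions at finite resolution. They do not imply the $L^1$ convergence of the spatial density proved in [6], and they leave open whether the momentum distribution converges in $L^1$ for every square-integrable field. It also remains to extend Result 3 to several components, and to find out whether Eq. (6) has a counterpart in the quantum Lieb–Liniger model.
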